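\documentclass[a4paper,prd,aps,amsmath,amssymb]{revtex4}

\begin{document}
\title{Off-center coherent-state representations for general phase-space maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when the unit operator can be written as a single weighted phase-space integral of the outer products $|f(z)\rangle\langle z|$. For a Lipschitz map $f$, in any number of modes, we prove that some weight makes the integral converge absolutely to the identity for all pairs of states if and only if $f(z)-z$ is bounded. The weight is given explicitly, and it is unique when $f$ is strongly monotone. For homogeneous maps, whose displacement may grow, we find the exact condition for conditional convergence. It yields a classification of the affine identities, in which the known dilations and translations appear as special cases. We also answer a question of Parisio by constructing closure relations with nowhere continuous $f$, and we decide the convergence of two identities that he proposed under restricted conditions.
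\end{abstract}

\maketitle

\section{Introduction}

A closure relation is what turns a set of vectors into a working representation of quantum mechanics. For the canonical coherent states the usual one is an integral of the projectors $|z\rangle\langle z|$ \cite{klauder,bargmann}. Its modes of convergence, and its use between unbounded operators, are still being examined \cite{namiki,asadi}. Because these states are overcomplete \cite{cahill} and never orthogonal, the ket and the bra may also be placed at different points. Solari found such a relation for a rigid translation, $|z+\zeta\rangle\langle z|$ \cite{solari}. Parisio proved that
\begin{equation}
\label{dilation}
\hat I=\int\frac{{\rm d}^2z}{\pi}\;\lambda\,e^{\frac12(\lambda-1)^2|z|^2}\,|\lambda z\rangle\langle z|\;,\qquad\lambda>0\;,
\end{equation}
for all states, the integral being a limit over concentric discs \cite{parisio1}. He also considered complex $\lambda$ and the map $z\mapsto z/|z|$, for which he obtained only restricted convergence. In later work he extended (\ref{dilation}) to spins and observed that the known examples share the form
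\begin{equation}
\label{ansatz}
\hat I\propto\int\frac{{\rm d}^2z}{\pi}\;\frac{|f(z)\rangle\langle z|}{\langle z|f(z)\rangle}\;.
\end{equation}
He asked which other maps $f$, if any, are allowed, and suggested that analyticity might be required \cite{parisio2}.

Related formulas exist in complex analysis. On test vectors, an off-center integral is a deformation of the integration surface in complexified phase space. This is the mechanism behind the weighted Cauchy--Fantappi\`e formulas of Berndtsson and Andersson \cite{berndtsson} and the contours of Sj\"ostrand \cite{sjostrand}, and it is where our weight comes from. Such formulas do not say which deformations give an identity on the whole Hilbert space, nor whether another weight could succeed where this one fails.

In this work we address these two questions. Our main result is that, for a Lipschitz map $f$, an absolutely convergent closure relation exists, with any weight whatsoever, exactly when $f(z)-z$ is bounded. Thus there are infinite-dimensional families of nonlinear off-center identities that converge in a stronger sense than (\ref{dilation}) does.

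Section II collects the facts we need. In section III we derive the weight, prove the main result, and study uniqueness and the form (\ref{ansatz}). In section IV we turn to conditional convergence and generalize (\ref{dilation}) to affine and homogeneous maps. The appendix gives a sharp criterion for all rotation-covariant maps of one mode.

\section{The canonical coherent states}

We consider $d$ modes, with labels $z\in\mathbb C^d$, and write $z\cdot w=\sum_kz_kw_k$ and ${\rm d}m={\rm d}^{2d}z/\pi^d$. The normalized coherent states are $|z\rangle=e^{-|z|^2/2}|z)$, with $|z)=e^{z\cdot\hat a^\dagger}|0\rangle$. They satisfy
\begin{equation}
\label{basic}
(z|w)=e^{z^*\cdot w}\;,\qquad|\langle z|w\rangle|=e^{-\frac12|z-w|^2}\;,\qquad\int{\rm d}m(z)\,|z\rangle\langle z|=\hat I\;,
\end{equation}
and their finite superpositions are dense. For a bounded operator $\hat B$, the function $(x|\hat B|y)$ is entire in $x^*$ and $y$. Hence, for any fixed $\zeta$, the elements $\langle x|\hat B|x+\zeta\rangle$ determine $\hat B$. We shall repeatedly use
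\begin{equation}
\label{gauss}
\int{\rm d}m(x)\,e^{-t|x|^2+u\cdot x^*+v\cdot x}=t^{-d}e^{u\cdot v/t}\;,\qquad t>0\;.
\end{equation}

It is convenient to work with the oblique projectors familiar from the generalized $P$ representation \cite{drummond},
\begin{equation}
\label{proj}
\hat P(w,z)=\frac{|w\rangle\langle z|}{\langle z|w\rangle}\;,\qquad
\langle x|\hat P(w,z)|y\rangle=\langle x|y\rangle\,e^{-(w-y)\cdot(z^*-x^*)}\;.
\end{equation}

Finally, we need an estimate for displaced labels. Let $f$ be measurable, with $|f(z)-z|\le H$. From (\ref{basic}) and the Schwarz inequality,
\begin{equation}
|\langle\phi|w\rangle|^2\le2^d\int{\rm d}m(x)\,|\langle\phi|x\rangle|^2e^{-\frac12|x-w|^2}\;.
\end{equation}
We set $w=f(z)$, use $|x-f(z)|^2\ge\frac12|x-z|^2-H^2$, and integrate over $z$. This gives $\int{\rm d}m\,|\langle\phi|f(z)\rangle|^2\le8^de^{H^2/2}\|\phi\|^2$. Since $|\langle z|f(z)\rangle|\ge e^{-H^2/2}$, a second use of the Schwarz inequality yields, for any measurable $\nu$,
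\begin{equation}
\label{bound}
\int{\rm d}m\,\big|\nu(z)\langle\phi|\hat P(f(z),z)|\psi\rangle\big|\le8^{d/2}e^{\frac34H^2}\,\|\phi\|\left[\int{\rm d}m\,|\nu(z)|^2|\langle z|\psi\rangle|^2\right]^{1/2}.
\end{equation}

\section{Off-center representations for general maps}

We study the relation
\begin{equation}
\label{def}
\hat I=\int{\rm d}m\;\mu(z)\,|f(z)\rangle\langle z|=\int{\rm d}m\;\nu(z)\,\hat P(f(z),z)\;,\qquad\nu=\mu\,\langle z|f(z)\rangle\;,
\end{equation}
where $f:\mathbb C^d\to\mathbb C^d$ and the complex weight $\mu$ are measurable. The notation $f(z)$ does not imply analyticity. Three meanings of (\ref{def}) must be kept apart.
\begin{itemize}
\item It holds {\it on coherent states} if its matrix element between any two coherent states is an absolutely convergent integral with the correct value.
\item It holds {\it absolutely} if the same is true for any two vectors of the Hilbert space. This is the notion used for reproducing pairs \cite{speckbacher}.
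\item It holds {\it conditionally along} a bounded neighborhood $D$ of the origin if the integrals over $RD$ converge weakly to $\hat I$ as $R\to\infty$. This is the sense in which (\ref{dilation}) was proved, with $D$ a disc.
\end{itemize}

We first find a weight. Let $f$ be Lipschitz, $|f(z)-f(z')|\le L|z-z'|$, and {\it coercive}, meaning that ${\rm Re}\,z^*\cdot f(z)\ge c|z|^2-c'$ for some constants $c>0$ and $c'$. Almost everywhere we can define
\begin{equation}
{\cal J}_f=\det\left(\frac{\partial f_j}{\partial z_k}\right)\;,\qquad|{\cal J}_f|\le L^d\;,
\end{equation}
where the derivatives are taken at fixed $z^*$.

Assume for the moment that $f$ is smooth. Put $h=f-z$ and $f_t=z+th$, with $0\le t\le1$, and let $\Phi(u,v)=e^{-(u-y)\cdot(v-x^*)}$. The cofactors $C_{jk}$ of the matrix $\partial f_{t,j}/\partial z_k$ obey
\begin{equation}
\sum_kC_{jk}\frac{\partial f_{t,l}}{\partial z_k}={\cal J}_{f_t}\delta_{jl}\;,\qquad
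\sum_k\frac{\partial C_{jk}}{\partial z_k}=0\;,\qquad
\frac{\partial{\cal J}_{f_t}}{\partial t}=\sum_{j,k}C_{jk}\frac{\partial h_j}{\partial z_k}\;.
\end{equation}
The second relation is Piola's identity, whose proof uses only the symmetry of second derivatives \cite{evans}. As $\Phi$ is entire and $\partial z^*/\partial z_k=0$, it follows that
\begin{equation}
\frac{\partial}{\partial t}\Big[{\cal J}_{f_t}\,\Phi(f_t,z^*)\Big]=\sum_k\frac{\partial}{\partial z_k}\Big[\sum_jC_{jk}\,h_j\,\Phi(f_t,z^*)\Big]\;.
\end{equation}
The maps $f_t$ are Lipschitz and coercive uniformly in $t$, so both brackets and the left-hand side have Gaussian decay. Therefore the right-hand side integrates to zero, and the integral of ${\cal J}_{f_t}\Phi$ does not depend on $t$. At $t=0$ it equals $1$ by (\ref{gauss}). We obtain
\begin{equation}
\label{master}
\int{\rm d}m(z)\;{\cal J}_f(z)\,e^{-(f(z)-y)\cdot(z^*-x^*)}=1\qquad\mbox{for all }x,y\;.
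\end{equation}
If $f$ is only Lipschitz, its mollifications have the same constant $L$, converge uniformly, and have derivatives that converge almost everywhere. Dominated convergence then extends (\ref{master}) to $f$. In view of (\ref{proj}), we have shown that
\begin{equation}
\label{unit}
\hat I=\int{\rm d}m\;\det\left(\frac{\partial f}{\partial z}\right)\frac{|f(z)\rangle\langle z|}{\langle z|f(z)\rangle}
\end{equation}
holds on coherent states for every coercive Lipschitz map. For $d=1$ and $f=\lambda z$ the weight is that of (\ref{dilation}). Up to this point we have only adapted the deformation argument of \cite{berndtsson,sjostrand}.

We now decide when the whole Hilbert space can be reached. Suppose that $f$ is Lipschitz and $H=\sup|f(z)-z|$ is finite. Then $f$ is coercive. By (\ref{bound}), the integral in (\ref{unit}) converges absolutely between any two states and defines a bounded operator. This operator agrees with $\hat I$ on a dense set, so (\ref{unit}) holds absolutely. Applying (\ref{bound}) outside an arbitrary measurable region $E$, we also get
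\begin{equation}
\label{error}
\left\|\,|\psi\rangle-\int_E{\rm d}m\,{\cal J}_f\,\hat P(f(z),z)|\psi\rangle\right\|\le8^{d/2}L^de^{\frac34H^2}\left[\int_{\mathbb C^d\setminus E}{\rm d}m\,|\langle z|\psi\rangle|^2\right]^{1/2}.
\end{equation}

For the converse, let (\ref{def}) hold absolutely for some measurable $f$ and $\mu$. Consider the bounded operators $\int_{E_n}{\rm d}m\,\epsilon\,\mu\,|f\rangle\langle z|$, where $E_n=\{|z|\le n,\ |\mu|\le n\}$ and $\epsilon(z)$ is any measurable phase factor. Each matrix element is bounded independently of $n$ and $\epsilon$. By the uniform boundedness principle, so are the operator norms. Choosing $\epsilon$ to cancel the phase of the integrand and letting $n\to\infty$, we find that
\begin{equation}
\label{cost}
C=\sup_{\|\phi\|=\|\psi\|=1}\int{\rm d}m\,\big|\mu(z)\langle\phi|f(z)\rangle\langle z|\psi\rangle\big|<\infty\;.
\end{equation}
In particular, $\int{\rm d}m\,|\mu|\,e^{-\frac12|f(z)-x|^2-\frac12|z-x'|^2}\le C$ for all $x$ and $x'$. Fix a point $y$, multiply this inequality by $e^{-\frac12|x-y|^2-\frac12|x'-y|^2}$, and integrate over $x$ and $x'$. The result is
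\begin{equation}
\label{local}
\int{\rm d}m(z)\,|\mu(z)|\,e^{-\Delta_y(z)/4}\le4^dC\;,\qquad\Delta_y(z)=|f(z)-y|^2+|z-y|^2\;.
\end{equation}
On the other hand, the expectation value of (\ref{def}) in the state $|y\rangle$ contains a Gaussian with twice this exponent. Hence
\begin{equation}
1\le\int{\rm d}m\,|\mu|\,e^{-\Delta_y/2}\le4^dC\,e^{-\inf_z\Delta_y(z)/4}\;.
\end{equation}
So $\inf_z\Delta_y(z)\le4\ln(4^dC)$ for every $y$: the graph of $f$ must pass within a fixed distance of every point of the diagonal. No regularity has been used so far. If $f$ is Lipschitz, then for all $z$
\begin{equation}
|f(y)-y|\le|f(z)-y|+L|z-y|\le\sqrt{(1+L^2)\,\Delta_y(z)}\;,
\end{equation}
and therefore $H^2\le4(1+L^2)\ln(4^dC)$. We have established our main result.

\medskip\noindent{\bf Result 1.} {\it Let $f:\mathbb C^d\to\mathbb C^d$ be Lipschitz with constant $L$. There is a weight for which (\ref{def}) holds absolutely if and only if $H=\sup|f(z)-z|<\infty$. In that case (\ref{unit}) holds absolutely, and it converges strongly along any increasing family of regions that exhausts phase space, with the error bound (\ref{error}). The constant (\ref{cost}) satisfies}
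\begin{equation}
\label{twosided}
C\ge4^{-d}\,e^{H^2/[4(1+L^2)]}\ \ \mbox{\it for every such weight}\;,\qquad
C\le8^{d/2}L^d\,e^{3H^2/4}\ \ \mbox{\it for the weight in (\ref{unit})}\;.
\end{equation}

For instance, $f(z)=z+\sin|z|$ gives an absolutely convergent closure relation of one mode. In contrast, for $\lambda\ne1$ there are states for which (\ref{dilation}) is not absolutely convergent, and no change of weight removes this defect.

\subsection{Bargmann representation: uniqueness of the weight}

In terms of the Bargmann function $\psi(z^*)=(z|\psi\rangle$, relation (\ref{def}) is the reproducing formula
\begin{equation}
\psi(x^*)=\int{\rm d}m(z)\;\nu(z)\,e^{f(z)\cdot(x^*-z^*)}\,\psi(z^*)\;.
\end{equation}
The secondary kernels of \cite{parisio1} show that there is much freedom if $\nu$ is allowed to depend on $x^*$. We now show that there is none for a weight depending on $z$ alone, provided that $f$ is Lipschitz and {\it strongly monotone}:
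\begin{equation}
{\rm Re}\,[f(z)-f(z')]\cdot(z-z')^*\ge c\,|z-z'|^2\;,\qquad c>0\;.
\end{equation}
Such maps are coercive. They include $z+h(z)$ whenever $h$ has a Lipschitz constant smaller than $1$. We call $\nu$ {\it moderate} if $\int{\rm d}m\,|\nu|e^{-\varepsilon|z|^2}<\infty$ for every $\varepsilon>0$. The argument uses complex Gaussians as an approximate identity, an idea due to Baouendi and Treves \cite{baouendi}.

Let (\ref{def}) hold on coherent states with a moderate $\nu$, and put $\delta=\nu-{\cal J}_f$. Almost every $z_0$ is both a Lebesgue point of $\delta$ and a point of differentiability of $f$. Fix such a point and define
\begin{equation}
Z=z-z_0\;,\qquad U=f(z)-f(z_0)\;,\qquad q=U\cdot Z^*\;,\qquad F(t)=\int{\rm d}m\;\delta\,e^{-tq}\;.
\end{equation}
Since ${\rm Re}\,q\ge c|Z|^2$ and $|q|\le L|Z|^2$, the function $F$ is analytic in the sector $L|{\rm Im}\,t|<c\,{\rm Re}\,t$. Subtracting (\ref{master}) from the same relation for $\nu$, with $x=z_0+\xi$ and $y=f(z_0)+\eta$, we get
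\begin{equation}
\int{\rm d}m\;\delta\,e^{-q}\,e^{U\cdot\xi^*+\eta\cdot Z^*}=0\qquad\mbox{for all }\xi,\eta\;.
\end{equation}
Applying $(\partial_\eta\cdot\partial_{\xi^*})^n$ at $\xi=\eta=0$ shows that $F^{(n)}(1)=0$ for every $n\ge0$. Thus $F$ vanishes identically.

Now let $t\to+\infty$. We have $t^d\int{\rm d}m\,|\delta-\delta(z_0)|e^{-ct|Z|^2}\to0$. For $|Z|<1$ this is the convergence of Gaussian means at a Lebesgue point \cite{stein}, and for $|Z|\ge1$ it follows from moderation. Rescaling $Z\to Z/\sqrt t$ in the remaining term, we find by dominated convergence
\begin{equation}
0=\lim_{t\to\infty}t^dF(t)=\delta(z_0)\int{\rm d}m(Z)\,e^{-\Lambda(Z)\cdot Z^*}\;,
\end{equation}
where $\Lambda$ is the real-linear differential of $f$ at $z_0$. The map $\Lambda$ is coercive, so by (\ref{master}) the last integral multiplied by ${\cal J}_f(z_0)$ equals $1$. It is therefore nonzero, and $\delta(z_0)=0$.

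If (\ref{def}) holds absolutely, moderation need not be assumed. Indeed, $H$ is then finite, and (\ref{local}) bounds the integral of $|\mu|\ge|\nu|$ uniformly over all unit balls.

\medskip\noindent{\bf Result 2.} {\it Let $f$ be Lipschitz and strongly monotone. Up to null sets, $\nu={\cal J}_f$ is the only moderate weight for which (\ref{def}) holds on coherent states. No other weight, moderate or not, makes (\ref{def}) hold absolutely.}
\medskip

We can now discuss the form (\ref{ansatz}), that is, constant $\nu$, for one mode. If $f$ is Lipschitz and strongly monotone, Result 2 requires $\partial f/\partial z$ to be a constant $\alpha$. By Weyl's lemma $f-\alpha z$ is then an entire function of $z^*$, and it is affine because it is Lipschitz. Within this class, (\ref{ansatz}) holds on coherent states exactly for
\begin{equation}
\label{affine1}
f(z)=\alpha z+\beta z^*+\zeta\;,\qquad{\rm Re}\,\alpha>|\beta|\;,
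\end{equation}
and it holds absolutely only for Solari's translations.

Without monotonicity the answer changes completely. Write $z=X+iY$, and let $T:\mathbb R\to\mathbb R$ be any map that preserves Lebesgue measure and has $T(X)-X$ bounded. We take
\begin{equation}
\label{rough}
f(z)=z+2\,[T(X)-X]\;.
\end{equation}
With $\eta=T(X)-X+iY$ we have $f=T+\eta$ and $z^*=T-\eta$. At fixed $X$, the function $\Phi(T+\eta,T-\eta)$ is entire in $\eta$ and has Gaussian decay in vertical strips. The $Y$ integration can thus be shifted to the line $\eta=iY$, and
\begin{equation}
\int{\rm d}m\,\Phi(f,z^*)=\int\frac{{\rm d}X{\rm d}Y}{\pi}\,\Phi\big(T(X)+iY,\,T(X)-iY\big)=\int{\rm d}m\,\Phi(z,z^*)=1\;.
\end{equation}
The second equality is the preservation of measure. Together with (\ref{bound}), this proves that {\it every map (\ref{rough}) satisfies (\ref{ansatz}) absolutely, with proportionality constant $1$}.

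As an example, let $S\subset\mathbb R$ be a measurable set of period $1$ such that both $S$ and its complement have positive measure in every interval. Take $T(X)=X+1$ on $S$ and $T(X)=X$ elsewhere. The resulting $f$ is nowhere continuous, even after a change on a null set. Analyticity of $f$ is therefore not required in (\ref{ansatz}).

As a second example, take $T=3X$, $2-3X$ and $3X-2$ on the successive thirds of $[0,1]$, with $T(X+1)=T(X)+1$. Now $f$ is Lipschitz, and both $\nu=1$ and $\nu={\cal J}_f=\pm3$ give absolute identities. So monotonicity cannot be dropped from Result 2.

\subsection{Spin coherent states}

For a spin $j$ the phase space is a sphere and no convergence problem arises. In stereographic coordinates the unnormalized states obey $(w|w')=(1+w^*w')^{2j}$ \cite{klauder}. With $u$ the label of the ket and $v$ the conjugate label of the bra, consider
\begin{equation}
\Omega=\frac{2j+1}{2\pi i}\;\frac{|u)(v^*|}{(1+uv)^{2j+2}}\;{\rm d}v\wedge{\rm d}u\;.
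\end{equation}
This form is covariant under rotations, so it is holomorphic on the whole complex surface of non-antipodal pairs of points. Being of top holomorphic degree, it is closed. Its integral over the diagonal $v=u^*$ is the standard closure relation.

Let $f$ be a smooth map of the sphere that sends no point to its antipode. Moving $f(w)$ to $w$ along the shorter great-circle arc deforms the graph of $f$ into the diagonal within that surface. Stokes' theorem then gives
\begin{equation}
\hat I=\frac{2j+1}{\pi}\int\frac{{\rm d}^2w}{[1+w^*f(w)]^2}\;\frac{\partial f}{\partial w}\;\frac{|f(w)\rangle\langle w|}{\langle w|f(w)\rangle}\;.
\end{equation}
The spin identity of \cite{parisio2} is the case $f=\lambda w$ with $\lambda>0$. We see that it extends to every complex $\lambda\notin(-\infty,0]$, as well as to nonlinear maps.

\section{Generalization of the dilation identity}

By Result 1, a Lipschitz map with unbounded displacement can give an identity for all states only through cancellations. We now identify these cancellations for maps $f=g+\zeta$, where $\zeta$ is constant and $g$ is Lipschitz and homogeneous, $g(tz)=tg(z)$ for $t>0$. For a bounded open neighborhood $D$ of the origin, define
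\begin{equation}
\label{chi}
\hat A_R=\int_{RD}{\rm d}m\;{\cal J}_g\,\hat P(f(z),z)\;,\qquad
\chi(\xi)=\int_D{\rm d}m\;{\cal J}_g\,e^{\xi\cdot z^*-\xi^*\cdot g(z)}\;.
\end{equation}
We denote the Fourier transform by $\tilde\sigma(\xi)=\int{\rm d}m(x)\,\sigma(x)e^{\xi\cdot x^*-\xi^*\cdot x}$. From (\ref{proj}) and homogeneity,
\begin{equation}
\label{Q}
Q_R(x)\equiv\frac{\langle Rx|\hat A_R|Rx+\zeta\rangle}{\langle Rx|Rx+\zeta\rangle}=R^{2d}\int_D{\rm d}m(z)\;{\cal J}_g\,e^{-R^2(g(z)-x)\cdot(z^*-x^*)}\;,
\end{equation}
and (\ref{gauss}) gives
\begin{equation}
\label{QFT}
\tilde Q_R(\xi)=e^{-|\xi|^2/R^2}\chi(\xi)\;.
\end{equation}

Suppose that $\|\hat A_R\|\le K$ along a sequence $R\to\infty$. By the uniform boundedness principle, this is necessary for weak convergence to any limit. Then $|Q_R|\le Ke^{|\zeta|^2/2}$. Moreover, if $r_0$ bounds $|z|$ and $|g(z)|$ on $D$, then ${\rm Re}\,(g-x)\cdot(z^*-x^*)\ge|x|^2/4$ for $|x|\ge4r_0$. The integral of $|Q_R|$ over that region thus tends to zero. A subsequence of the $Q_R$ converges weak-$*$ in $L^\infty$ to a bounded function $\sigma$ supported in $|x|\le4r_0$. Passing to the limit in (\ref{QFT}), we obtain $\chi=\tilde\sigma$.

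Conversely, let $\chi=\tilde\sigma$ with $\sigma$ bounded and of compact support. The calculation leading to (\ref{QFT}) applies also to the operator $\int{\rm d}m\,\sigma(z/R)\hat P(z+\zeta,z)$, and gives the same $\tilde Q_R$. Since $Q_R$ determines the operator,
\begin{equation}
\label{sweep}
\hat A_R=\int{\rm d}m\;\sigma(z/R)\,\hat P(z+\zeta,z)\qquad\mbox{for every }R>0\;.
\end{equation}
These operators are uniformly bounded by (\ref{bound}). If $g$ is coercive, they tend to $\hat I$ on coherent states by (\ref{master}), and hence weakly. If $\sigma=1$ near the origin, we may apply (\ref{bound}) with $\nu=1-\sigma(z/R)$ and use the identity for translations, which shows that they tend to $\hat I$ strongly. We have proved the following.

\medskip\noindent{\bf Result 3.} {\it The norms $\|\hat A_R\|$ are bounded along some sequence $R\to\infty$ if and only if $\chi$ is the Fourier transform of a bounded function $\sigma$ of compact support, and then (\ref{sweep}) holds. This condition is necessary for (\ref{unit}) to hold conditionally along $D$. It is sufficient if $g$ is coercive. It is also sufficient, with strong convergence, if $\sigma=1$ near the origin.}
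\medskip

For $\zeta=0$ this says that the truncated off-center integral can converge for all states only if it equals an ordinary diagonal localization operator \cite{daubechies}, with a different window.

Let us apply the criterion to $g=Mz+Nz^*$, with complex matrices $M$ and $N$, and let $D$ be the unit ball. Integrating term by term, we have
\begin{equation}
\label{bessel}
\int_{|z|<1}{\rm d}m\;e^{-u\cdot z+v\cdot z^*}={\cal B}(u\cdot v)\;,\qquad
{\cal B}(\omega)=\sum_{n=0}^\infty\frac{(-\omega)^n}{n!\,(n+d)!}=\frac{J_d(2\sqrt\omega)}{\omega^{d/2}}\;.
\end{equation}
By the asymptotics of the Bessel function $J_d$, the quantity ${\cal B}(t^2\omega)$ is unbounded as $t\to\infty$ unless $\omega$ is real and nonnegative. In the present case
\begin{equation}
\chi(\xi)=\det M\;{\cal B}(\omega)\;,\qquad\omega=\xi^*\cdot M\xi-\xi^*\cdot MN^T\xi^*\;.
\end{equation}
Convergence to $\hat I$ requires $\det M\ne0$, since otherwise $\hat A_R=0$. It also requires $\chi$ to be bounded, and hence $\omega\ge0$ for all $\xi$. Under $\xi\to e^{i\theta}\xi$ the first term of $\omega$ is unchanged, while the second acquires a factor $e^{-2i\theta}$. So the second term must vanish and the first must be nonnegative. Conversely, when this happens, (\ref{bessel}) shows that $\chi$ is the Fourier transform of the indicator function of the ellipsoid $M^{1/2}D$. Therefore {\it for $f=Mz+Nz^*+\zeta$, relation (\ref{unit}) holds conditionally along balls if and only if}
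\begin{equation}
\label{matrix}
M=M^\dagger>0\qquad\mbox{\it and}\qquad MN^T+NM^T=0\;,
\end{equation}
{\it and the convergence is then strong}.

For one mode, (\ref{matrix}) leaves exactly $f=\lambda z+\zeta$ with $\lambda>0$. In particular, for every nonreal $\lambda$ the disc integrals fail to converge for some pair of normalizable states, a point left undecided in \cite{parisio1}. For two modes there are solutions that mix $z$ and $z^*$, such as $f=(z_1+\beta z_2^*,\,z_2-\beta z_1^*)$ with any complex $\beta$.

New one-mode identities appear when discs are replaced by ellipses, $D=\{w+\kappa w^*:|w|<1\}$ with $|\kappa|<1$. For $g=\alpha z+\beta z^*$ with $\alpha\ne0$, equation (\ref{bessel}) gives $\chi=\alpha(1-|\kappa|^2)\,{\cal B}(\ell_1\ell_2)$, where
\begin{equation}
\ell_1=(\alpha+\beta\kappa^*)\,\xi^*-\kappa^*\xi\;,\qquad\ell_2=\xi-(\beta+\alpha\kappa)\,\xi^*\;.
\end{equation}
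These linear forms are independent, their determinant being $\alpha(1-|\kappa|^2)$. Their product is thus nonnegative if and only if $\ell_1=\tau\ell_2^*$ for some $\tau>0$. Comparing coefficients and rearranging, this means
\begin{equation}
\label{ellipse}
\alpha\,(1-|\kappa|^2)=\tau-\frac{|\kappa|^2}{\tau}\;,\qquad\beta=\frac{\kappa\,(1+\tau)}{\tau+|\kappa|^2}\,(1-\alpha)\;.
\end{equation}
Then $\alpha$ is real, and $\sigma$ is ${\rm sgn}\,\alpha$ times the indicator function of the ellipse $\{\tau^{1/2}w+\tau^{-1/2}\kappa w^*:|w|<1\}$. The limit is $\hat I$ precisely when $\alpha>0$.

For fixed $\alpha>0$, the first equation in (\ref{ellipse}) has a single positive root $\tau$. This root exceeds $|\kappa|$, depends continuously on $|\kappa|$, and tends to $1$ as $|\kappa|\to1$. Since
\begin{equation}
1-\frac{|\kappa|(1+\tau)}{\tau+|\kappa|^2}=\frac{(1-|\kappa|)(\tau-|\kappa|)}{\tau+|\kappa|^2}\;,
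\end{equation}
the coefficient of $1-\alpha$ in (\ref{ellipse}) ranges over exactly the open unit disc. Hence {\it for $f=\alpha z+\beta z^*+\zeta$, relation (\ref{unit}) holds conditionally along some centered ellipse if and only if}
\begin{equation}
\label{wedge}
\alpha>0\qquad\mbox{\it and}\qquad\big(\,\beta=0\ \ \mbox{\it or}\ \ |\beta|<|\alpha-1|\,\big)\;.
\end{equation}
For the strongly monotone maps (\ref{affine1}), Result 2 shows that no other moderate weight could enlarge this set.

The criterion also admits nonlinear solutions. Take $d=1$, let $D$ be the unit disc, and set
\begin{equation}
g(z)=w_0|z|+\frac{\rho^2|z|^2}{z^*-w_0^*|z|}\;,\qquad|w_0|<\min(1,\rho)\;.
\end{equation}
For $\xi\ne0$ the integrand of $\chi$ in (\ref{chi}) is a derivative with respect to $z$. Green's formula gives, with $v=z^*$ running clockwise,
\begin{equation}
\chi(\xi)=\frac{1}{2\pi i\,\xi^*}\oint_{|v|=1}{\rm d}v\;\exp\left[\xi v-\xi^*\left(w_0+\frac{\rho^2}{v-w_0^*}\right)\right].
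\end{equation}
The contour can be moved to $|v-w_0^*|=\rho$, where the expression in parentheses equals $v^*$. Using Green's formula in reverse, we see that $\sigma$ is the indicator function of the disc $|z-w_0|<\rho$. This disc contains the origin, so (\ref{unit}) converges strongly.

\section{Conclusions and perspectives}

We have characterized the Lipschitz maps that support an absolutely convergent off-center closure relation: they are those with bounded displacement. The weight is a complex Jacobian divided by the overlap of bra and ket, and for strongly monotone maps no other choice is possible. The constant-weight form (\ref{ansatz}) is rigid in the strongly monotone class, but outside it there are even nowhere continuous solutions. The dilation identity (\ref{dilation}) belongs to a different, conditionally convergent class, whose affine members we have determined in (\ref{matrix}) and (\ref{wedge}).

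These results bear on the semiclassical applications that motivated \cite{parisio1,parisio2}. The freedom to choose a function $f$, rather than a single parameter, is available at each insertion of the unit operator. It has a cost, however. Coherent-state labels scale as $\hslash^{-1/2}$, so a fixed classical displacement has $H^2\propto1/\hslash$. By (\ref{twosided}), the worst-case cancellations are then exponentially large in $1/\hslash$ for every weight.

Two problems are not solved here. We have no classification of the constant-weight identities without monotonicity, and our criteria for conditional convergence cover only the maps of section IV and of the appendix.

\section{Appendix: rotation-covariant identities with conditional convergence}

Here we treat the one-mode maps that commute with rotations, without assuming that they are Lipschitz. We write them as
\begin{equation}
f(z)=\frac{s(r)}{z^*}\;,\qquad r=|z|\;,\qquad{\cal J}_f=\frac{s'(r)}{2r}\;,
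\end{equation}
where $s$ is complex and locally absolutely continuous, and $s(r)/r$ is bounded near $r=0$. Let $\hat A_R$ be the integral (\ref{unit}) over $|z|<R$. The angular integration makes it diagonal in the number basis. Writing $s=s(R)$, its eigenvalues are
\begin{equation}
\gamma_n=\frac1{n!}\int_0^s{\rm d}t\;t^ne^{-t}=1-\sum_{k=0}^np_k\;,\qquad p_k=e^{-s}\frac{s^k}{k!}\;.
\end{equation}
Put $s=|s|e^{i\theta}$, with $|\theta|\le\pi$, and $\eta=|s|-{\rm Re}\,s$. Then $e^{-\eta}|p_k|$ is the Poisson distribution of mean $|s|$.

Suppose that ${\rm Re}\,s\to+\infty$ and that $\eta$ stays bounded. Then $|1-\gamma_n|\le e^\eta$ for all $n$, and $\gamma_n\to1$ for each fixed $n$. By dominated convergence, $\hat A_R\to\hat I$ strongly.

Conversely, suppose that $\hat A_R\to\hat I$ weakly. From $\gamma_0=1-e^{-s}$ we get ${\rm Re}\,s\to+\infty$. Along any sequence $R\to\infty$ there is a constant $K\ge1$ with $|\gamma_n|\le K$ for all $n$. Any sum of consecutive $p_k$ then has modulus at most $2K$.

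By Chebyshev's inequality, the indices within $2\sqrt{|s|}$ of $|s|$ carry Poisson probability at least $3/4$. Divide them into at most $1+4|\theta|\sqrt{|s|}$ consecutive blocks, in each of which the phase $k\theta$ varies by at most $1$. In each block we have $|\sum p_k|\ge\cos(\frac12)\sum|p_k|$. Adding over the blocks, and using $\eta=|s|(1-\cos\theta)\ge2|s|\theta^2/\pi^2$, we obtain
\begin{equation}
\tfrac34\cos(\tfrac12)\,e^\eta\le2K\left(1+4\pi\sqrt{\eta/2}\right).
\end{equation}
Thus $\eta$ is bounded along every such sequence, and we arrive at the last result.

\medskip\noindent{\bf Result 4.} {\it For $f=s(|z|)/z^*$, relation (\ref{unit}) holds conditionally along discs if and only if ${\rm Re}\,s(R)\to+\infty$ and $|s(R)|-{\rm Re}\,s(R)$ remains bounded as $R\to\infty$. The convergence is then strong.}
\medskip

The choice $s=\lambda r^2$ gives (\ref{dilation}), and again excludes nonreal $\lambda$. Any real profile $s\to+\infty$ is allowed, however fast or slow its growth. In particular, $s=r$ gives the circle formula of \cite{parisio1},
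\begin{equation}
\hat I=\lim_{R\to\infty}\int_{|z|<R}\frac{{\rm d}^2z}{\pi}\;\frac{e^{\frac12(|z|-1)^2}}{2|z|}\;\big|z/|z|\big\rangle\langle z|\;.
\end{equation}
There its convergence was guaranteed only for finite superpositions of number or coherent states. When the integral is taken over discs, it converges strongly for every state, including all squeezed states.

\end{document}
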